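\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathcal T}}
\def\A{{\mathcal A}}
\def\GTNN{{Gr^{\mbox{\tiny TNN}}(k,n)}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Pic}{Pic}

\title[KP regularity at a single time]{KP-II regularity at a single time, $\mathtt M$--curves and totally non-negative Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a real rank one algebraic-geometric solution of the Kadomtsev--Petviashvili II (KP) equation which is regular in the $(x,y)$--plane at one time is regular at all real times of the KP hierarchy. The spectral curve may have arbitrary singularities. In particular, a multi-line soliton is regular at one arbitrarily chosen time if and only if its data are totally non-negative. Likewise, a finite-gap solution on a smooth real curve is regular at one time if and only if the curve is an $\mathtt M$--curve with one divisor point in each finite oval.

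For an arbitrary real point of the Segal--Wilson Grassmannian, we prove that regularity for all small times of the hierarchy implies regularity and a uniform bound for all times. We also characterize this property by the wave functions at the initial time.

The proofs rest on a Hurwitz theorem for the Hirota equation: a real zero of a $\tau$--function in the $(x,y)$--plane survives every small real perturbation of the solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Totally non-negative Grassmannians \cite{Pos} and $\mathtt M$--curves give the two classical answers to the question of which exact solutions of the KP equation
\begin{equation}\label{eq:KP}
(-4u_t+6uu_x+u_{xxx})_x+3u_{yy}=0
\end{equation}
are real and free of singularities. A multi-line soliton is determined by $n$ real phases and a point of the real Grassmannian $Gr(k,n)$, see \cite{CK}. Malanyuk \cite{Mal} showed that it is regular for all real times of the KP hierarchy exactly when this point lies in $\GTNN$. A finite-gap solution is determined by a divisor on an algebraic curve \cite{Kr1}. For smooth curves, Dubrovin and Natanzon \cite{DN} showed that it is real and regular for all times exactly when the curve is an $\mathtt M$--curve and each finite oval carries one divisor point. Abenda and Grinevich \cite{AG1,AG2,AG3} joined the two answers, by attaching such divisors on degenerate $\mathtt M$--curves to the plabic networks which represent points of $\GTNN$.

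In these results regularity is a condition on the whole evolution. In the Cauchy problem, and in the spectral theory of the heat operator $\partial_y-\partial_x^2-u$, the potential is given at a single time. One may then ask whether data which violate positivity can produce a solution that is regular for a while and blows up later. For solitons, the problem of finding necessary conditions for the regularity of the potential was raised by Boiti, Pempinelli, Pogrebkov and Prinari \cite{BPPP,BPP}. The strongest answer known to us is due to Kodama and Williams \cite[Theorem 12.1]{KW}: for generic phases, regularity for $t\ll0$ forces total non-negativity. Their proof uses the asymptotic contour plot, so it does not apply at a prescribed finite time or to curves of positive genus.

In this paper we prove that \textbf{one time suffices}, for every spectral curve and with no genericity assumption. The reason is local. The KP equation makes the complex zeros of the $\tau$--function accelerate towards the real axis, and a conjugate pair which is close to the axis has to reach it.

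\smallskip

\paragraph{\textbf{Main results}}
There are three parts.

In \textbf{Part 1. Persistence of real singularities} we prove a Hurwitz theorem for real holomorphic solutions of the Hirota equation (Theorem \ref{theo:hurwitz}). We deduce that the singular set in the $(x,y)$--plane depends continuously on time, in the Hausdorff distance, whenever the translates of $\tau$ form a relatively compact family up to exponential factors (Theorem \ref{theo:persist}).

In \textbf{Part 2. Algebraic-geometric solutions} we verify this compactness for all rank one torsion free sheaves on all irreducible curves. Hence such a real solution is either regular at all times or singular at every time (Theorem \ref{theo:AG}). We make the criterion explicit in two cases.
\begin{enumerate}
\item A multi-line soliton is regular at one time if and only if its data lie in $\GTNN$. Complex or multiple phases give no further solution which is regular at even one time (Theorem \ref{theo:TNN}). This solves the problem of \cite{BPPP,BPP}.
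\item A finite-gap solution on a smooth real curve is regular at one time if and only if its data satisfy the conditions of \cite{DN} (Theorem \ref{theo:M}).
\end{enumerate}

In \textbf{Part 3. Solutions of infinite genus} we treat the whole Segal--Wilson Grassmannian \cite{SW}. A real solution which is regular for all hierarchy times near one given time is regular and bounded for all times. This happens if and only if, at the given time, the solution is regular and the logarithmic derivatives of its wave functions differ from the free ones by a bounded amount (Theorem \ref{theo:SW}).

\smallskip

\paragraph{\textbf{Remarks and open questions}}
The plane cannot be replaced by the $x$--axis (Section \ref{sec:example}). The result is also not a general feature of integrable hierarchies: for BKP solitons, even three times do not suffice \cite{HHL}.

For the KdV equation, related statements come from the self-adjointness of the Lax operator. See Marchenko \cite{Mar} and Kotani \cite{Kot} for regular solutions, and Grinevich and Novikov \cite{GN} for a conserved count of singularities. The heat operator is not self-adjoint, and Theorem \ref{theo:hurwitz} takes the place of that property. The Herglotz argument in Lemma \ref{lem:herglotz} is adapted from \cite{Mar,Kot}.

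We do not prove that regularity at one time, with no further condition, suffices for an arbitrary point of the Segal--Wilson Grassmannian. Our results leave open the possibility that singularities of a solution of infinite genus arrive from infinity instantaneously. We conjecture that this does not happen.

\smallskip

{\bf Notations:}
\begin{enumerate}
\item $\vec t=(t_1,t_2,t_3,\dots)$ denotes the times, with $t_1=x$, $t_2=y$, $t_3=t$. We write $\C^N$ and $\R^N$ for the times with $t_j=0$ for $j>N$. In particular a point $p\in\R^2$ is the time $(x,y,0,\dots)$;
\item $\theta(z,\vec t)=\sum_j t_jz^j$ and $g_{\vec t}(z)=e^{\theta(z,\vec t)}$;
\item $[z]=(z^{-1},z^{-2}/2,z^{-3}/3,\dots)$;
\item An $x$--line is a complex line in the space of times along which only $x$ varies.
\end{enumerate}

\part{Persistence of real singularities}

\section{KP $\tau$--functions and the Segal--Wilson Grassmannian}\label{sec:SW}

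The function $u=2\partial_x^2\log\tau$ solves (\ref{eq:KP}) if $\tau$ solves the Hirota equation $(D_x^4+3D_y^2-4D_xD_t)\,\tau\cdot\tau=0$. Where $\tau\ne0$, this equation reads
\begin{equation}\label{eq:hirota}
3F_{yy}+6F_{xx}^2=(4F_t-F_{xxx})_x,\qquad F=\log\tau .
\end{equation}
It is invariant under translations and under $\tau\mapsto e^{\ell}\tau$, with $\ell$ an affine function of the times.

\begin{definition}\textbf{Singular set and regularity at one time.}
We call $\tau$ real if it takes real values at real times. Its singular set at the real time $\vec s$ is
\[
Z(\vec s)=\{p\in\R^2:\ \tau(\vec s+p)=0\}.
\]
We call $\tau$ regular at time $\vec s$ if $Z(\vec s)=\emptyset$.
\end{definition}

None of the $\tau$--functions used below vanishes identically on an $x$--line. Therefore $u$ has a double pole in $x$ at each point of $Z(\vec s)$, and regularity of $\tau$ is the same as smoothness of $u$ in the plane.

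We recall the construction of \cite{SW}. Fix $R>0$ and write $L^2(\{|z|=R\})=H_+\oplus H_-$, where $H_+$ is spanned by $z^j$, $j\ge0$, and $H_-$ by $z^j$, $j<0$. The Grassmannian $Gr_R$ consists of the closed subspaces $W$ whose projection to $H_+$ is Fredholm and whose projection to $H_-$ is compact. The index is zero unless we say otherwise.

Let $\T_R$ be the space of times for which $\theta(z,\vec t)$ converges in a disk of radius greater than $R$, with the norm $\|\vec t\|=\sum j|t_j|R^j$. The finite sequences are dense in $\T_R$, and $\|[z]\|=R/(|z|-R)$ for $|z|>R$.

A frame of $W$ is an isomorphism $\omega=(\omega_+,\omega_-):H_+\to W$ with $\omega_+-1$ of trace class. Let $a:H_+\to H_+$ and $b:H_-\to H_+$ be the blocks of the multiplication by $g_{\vec t}^{-1}$. Then
\begin{equation}\label{eq:tau}
\tau_W(\vec t)=\det(\omega_++a^{-1}b\,\omega_-).
\end{equation}
A change of frame multiplies $\tau_W$ by a non-zero constant. The operator $a^{-1}b$ depends continuously on $\vec t$ in the trace norm. Hence (\ref{eq:tau}) is jointly continuous in $\vec t$, in $\omega_+-1$ for the trace norm, and in $\omega_-$ for the operator norm. It is entire on each $\C^N$.

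\begin{proposition}\label{prop:SW}\textbf{Standard properties of $\tau$--functions.}
Let $W\in Gr_R$ and $\tau=\tau_W$.
\begin{enumerate}
\item\label{it:zero} $\tau(\vec t)=0$ if and only if $g_{\vec t}^{-1}W\cap H_-\ne0$.
\item\label{it:action} $\tau(\,\cdot+\vec s)$ is a $\tau$--function of $g_{\vec s}^{-1}W$. If $\gamma$ is holomorphic and zero-free on $\{|z|\ge R\}\cup\{\infty\}$, then $\tau_{\gamma W}=e^{\ell}\tau_W$ with $\ell$ affine.
\item\label{it:line} $\tau$ does not vanish identically on any $x$--line.
\item\label{it:fay} $\tau$ solves the Hirota equation. With $\tau_i=\tau(\vec t-[z_i])$ and $\tau_{12}=\tau(\vec t-[z_1]-[z_2])$, it satisfies the differential Fay identity
\begin{equation}\label{eq:fay}
\tau_2\,\partial_x\tau_1-\tau_1\,\partial_x\tau_2+(z_1-z_2)\tau_1\tau_2=(z_1-z_2)\,\tau\,\tau_{12}.
\end{equation}
\item\label{it:graph} If $\tau(0)\neq0$, then $W$ is the graph of an operator $z^j\mapsto\sum_{i\ge0}A_{ij}z^{-i-1}$ from $H_+$ to $H_-$, and
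\begin{equation}\label{eq:graph}
\frac{\tau(-[z]+[w])}{\tau(0)}=1+(w-z)\sum_{i,j\ge0}A_{ij}z^{-i-1}w^{-j-1}.
\end{equation}
For $R'\ge R$, the same matrix defines a point of $Gr_{R'}$ with the same $\tau$--function.
\end{enumerate}
\end{proposition}

Items (\ref{it:zero}) and (\ref{it:action}) are in \cite[\S3]{SW}, and Item (\ref{it:line}) follows from \cite[Proposition 8.6]{SW}. For Item (\ref{it:fay}) see \cite{MJD,AvM}. In Item (\ref{it:graph}) we have $\tau/\tau(0)=\det(1+a^{-1}bA)$, and the expansion of this determinant in minors does not involve $R$. For $\vec t=-[z]+[w]$ the operator $a^{-1}b$ has rank one: it sends $f(\zeta)$ to $(w-z)f(z)/(w-\zeta)$. This gives (\ref{eq:graph}).

\section{A Hurwitz theorem for the Hirota equation}\label{sec:hurwitz}

A limit of positive real analytic functions may have zeros. We show that this cannot happen for solutions of the Hirota equation in a plane $t=\mathrm{const}$.

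\begin{theorem}\label{theo:hurwitz}\textbf{Stability of real zeros.}
Let $\tau_n$ be real holomorphic solutions of the Hirota equation in a polydisk centered at $0\in\C^3$, converging uniformly to $\tau$. Assume that $\tau(0,0,0)=0$ and $\tau(x,0,0)\not\equiv0$. Then, for every $\varepsilon>0$ and all sufficiently large $n$, the function $\tau_n(x,y,0)$ has a real zero with $|x|,|y|<\varepsilon$.
\end{theorem}

\begin{lemma}\label{lem:energy}\textbf{The energy of zeros close to the real axis.}
Let $P$ be a real monic polynomial of degree $m>0$ whose zeros $x_1,\dots,x_m$ are all non-real, and let $h=\sum_j|\im x_j|$. Then
\[
\int_\R\big((\log P)''\big)^2dx\ \ge\ \frac{2}{mh^3}.
\]
\end{lemma}

\begin{proof}
Let $q(x)=\sum_{\im x_j>0}(x-x_j)^{-1}$ and $\rho=\im q$ on $\R$. Then $(\log P)''=2\re q'$. The function $q'$ is holomorphic in the lower half-plane and is $O(x^{-2})$. Hence $\int_\R(q')^2dx=0$, and so $\|(\log P)''\|_2=2\|\rho'\|_2$.

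The function $\rho$ is a sum of $m/2$ Poisson kernels. Thus $\rho>0$, $\|\rho\|_1=\pi m/2$ and $\max\rho\ge1/h$. Finally,
\[
(\max\rho)^{3/2}\le\tfrac34\int_\R\rho^{1/2}|\rho'|\,dx\le\|\rho\|_1^{1/2}\|\rho'\|_2 .
\]
Therefore $4\|\rho'\|_2^2\ge 8/(\pi mh^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:hurwitz}]
All constants below are independent of $n$. Let $m\ge1$ be the order of the zero of $\tau(x,0,0)$ at $x=0$. Choose a small $a\in(0,\varepsilon)$ such that $\tau(x,0,0)\ne0$ for $0<|x|\le2a$. Then choose a small $b\in(0,\varepsilon)$ such that $\tau$ has no zeros in the complex region
\[
a/2\le|x|\le2a,\qquad |y|,|t|\le2b .
\]
For large $n$, $|\tau_n|$ is bounded below in this region. Moreover $\tau_n(\cdot,y,t)$ has exactly $m$ zeros $x_j(y,t)$ in $|x|\le2a$, and all of them lie in $|x|<a/2$.

By the Weierstrass preparation theorem, $\tau_n=PE$, where $P=\prod_j(x-x_j)$ has holomorphic coefficients and $E$ has no zeros. The maximum principle in $x$ bounds both $E$ and $1/E$ for $|x|\le2a$, $|y|,|t|\le2b$. By the Cauchy estimates, the second derivatives of $\log|E|$ are bounded at the real points with $|x|\le a$, $|y|\le b$, $t=0$.

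Suppose that, for infinitely many $n$, $\tau_n(x,y,0)$ has no zeros in the real rectangle $|x|\le a$, $|y|\le b$. Consider only these $n$. For real $|y|\le b$ put
\[
F=\log|\tau_n|,\qquad h(y)=\sum_j|\im x_j(y,0)|>0 .
\]
By the classical Hurwitz theorem, $h(0)\to0$ as $n\to\infty$.

\emph{Step 1: $h$ is the integral of $F$, up to a controlled term.} For complex $\xi$ with $|\xi|<a$, direct integration gives
\[
\int_{-a}^a\log|x-\xi|\,dx=\pi|\im\xi|+\re\Lambda(\xi),
\]
where $\Lambda(\xi)=(a-\xi)\log(a-\xi)+(a+\xi)\log(a+\xi)-2a$ is holomorphic. The symmetric function $\sum_j\Lambda(x_j(y,0))$ is holomorphic and bounded for complex $|y|<2b$. Therefore
\begin{equation}\label{eq:mean}
\int_{-a}^aF(x,y,0)\,dx=\pi h(y)+B(y),\qquad |B''(y)|\le C\quad\text{for }|y|\le b .
\end{equation}
In particular $h$ is smooth.

\emph{Step 2: a differential inequality.} Integrate (\ref{eq:hirota}) over $-a\le x\le a$ at $t=0$. The right hand side contributes only the values of $4F_t-F_{xxx}$ at $x=\pm a$, and these are bounded. By (\ref{eq:mean}),
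\[
\pi h''\le-2\int_{-a}^aF_{xx}^2\,dx+C .
\]
On $[-a,a]$ the difference $F_{xx}-(\log P)_{xx}$ is bounded. For real $|x|\ge a$ we have $|(\log P)_{xx}|\le4m/x^2$. Thus Lemma \ref{lem:energy} gives $\int_{-a}^aF_{xx}^2\,dx\ge1/(mh^3)-C$. Hence there are constants $c,C_0>0$ such that
\begin{equation}\label{eq:ode}
h''\le C_0-\frac{c}{h^3}\qquad\text{on }[-b,b].
\end{equation}

\emph{Step 3: $h(0)$ cannot be small.} Fix $\delta\in(0,b]$ so small that $\eta=C_0\delta^2$ satisfies $\eta^4<c\delta^2/2$. Take $n$ so large that $h(0)\le\eta/2$. Inequality (\ref{eq:ode}) is invariant under $y\mapsto-y$, so we may assume $h'(0)\le0$. From $h''\le C_0$ we get $h\le\eta$ on $[0,\delta]$. Then (\ref{eq:ode}) gives $h''\le C_0-c\eta^{-3}$ on this interval, and
\[
h(\delta)\le\eta-\frac{c\,\delta^2}{2\eta^3}<0 .
\]
This contradicts $h>0$.
\end{proof}

\begin{remark}
The zeros of a polynomial $\tau$--function move in $y$ as Calogero--Moser particles \cite{Kr2}. With the KP-II sign, a particle and its mirror image attract each other with a force proportional to the inverse cube of their distance. Inequality (\ref{eq:ode}) says that the other zeros of a cluster cannot cancel this attraction.
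\end{remark}

\begin{corollary}\label{cor:closed}\textbf{The regular times form a closed set.}
If $W\in Gr_R$ and $\tau_W$ is real, then the set of real times at which $\tau_W$ is regular is closed in $\T_R$.
\end{corollary}

\begin{proof}
Let $\vec s_n\to\vec s$ and $p\in Z(\vec s)$. Apply Theorem \ref{theo:hurwitz} to the functions $\tau_W(\,\cdot+\vec s_n+p)$ on $\C^3$, using Proposition \ref{prop:SW}(\ref{it:line}). It gives $Z(\vec s_n)\ne\emptyset$ for large $n$.
\end{proof}

\section{Singular sets of $\tau$--functions with compact orbit}\label{sec:compact}

Theorem \ref{theo:hurwitz} still allows singularities to escape to infinity. The following property excludes this. In this Section $N\ge3$, and $\tau$ is a real entire function on $\C^N$ which solves the Hirota equation in the first three variables.

\begin{definition}\label{def:compact}\textbf{Compact orbit.}
Let $S\subset\R^N$. We say that $\tau$ has compact $S$--orbit if every sequence in $S$ has a subsequence $\vec s_n$ with the following property. For suitable complex affine functions $\ell_n$, the functions $e^{\ell_n}\tau(\,\cdot+\vec s_n)$ converge locally uniformly on $\C^N$, and the limit does not vanish identically on any $x$--line.
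\end{definition}

The $\ell_n$ may be taken real. Indeed, write $\ell_n=\ell_n'+i\ell_n''$, where $\ell_n'$ and $\ell_n''$ have real coefficients, and let $f_n=e^{\ell_n}\tau(\,\cdot+\vec s_n)$. On $\R^N$ we have $f_n/\overline{f_n}=e^{2i\ell_n''}$. Taking logarithmic derivatives at a real point where $\lim f_n\neq0$, we see that the gradients of $\ell_n''$ converge. Along a subsequence the numbers $e^{i\ell_n''(0)}$ converge as well, and then $\ell_n$ can be replaced by $\ell_n'$.

\begin{theorem}\label{theo:persist}\textbf{Continuity of the singular set.}
Let $S+\R^2=S$ and let $\tau$ have compact $S$--orbit. For every $\varepsilon>0$ there is $\delta>0$ such that, if $\vec s,\vec s\,'\in S$ and $|\vec s-\vec s\,'|<\delta$, then each point of $Z(\vec s)$ lies within distance $\varepsilon$ of a point of $Z(\vec s\,')$.
\end{theorem}

\begin{proof}
Otherwise there are $\vec s_n,\vec s_n^{\,\prime}\in S$ with $\vec s_n^{\,\prime}-\vec s_n\to0$, and points $p_n\in Z(\vec s_n)$ whose $\varepsilon$--neighborhoods miss $Z(\vec s_n^{\,\prime})$. Along a subsequence, and with real $\ell_n$, the functions $f_n=e^{\ell_n}\tau(\,\cdot+\vec s_n+p_n)$ converge to a limit $f$ as in Definition \ref{def:compact}. Since $f_n(0)=0$, we have $f(0)=0$.

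The functions $f_n(\,\cdot+\vec s_n^{\,\prime}-\vec s_n)$ are real solutions of the Hirota equation, and they also converge to $f$. They have no zeros in the disk of radius $\varepsilon$ around $0\in\R^2$. This contradicts Theorem \ref{theo:hurwitz}.
\end{proof}

\begin{corollary}\label{cor:onetime}\textbf{One time suffices for compact orbits.}
If $\tau$ has compact $\R^2$--orbit and is regular at one time in $\R^N$, then it has no zeros in $\R^N$.
\end{corollary}

\begin{proof}
Let $\Sigma$ be the segment joining the regular time to any other real time. Since $\Sigma$ is compact, $\tau$ has compact $(\Sigma+\R^2)$--orbit. By Theorem \ref{theo:persist}, the property $Z(\vec s)\neq\emptyset$ is locally constant on $\Sigma$.
\end{proof}

\part{Algebraic-geometric solutions}

\section{Spectral curves with arbitrary singularities}\label{sec:AG}

\begin{definition}\label{def:AG}\textbf{Rank one algebraic-geometric data} \cite{Kr1}, \cite[\S6]{SW}.
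The data consist of:
\begin{enumerate}
\item A reduced irreducible projective curve $\Gamma$ with a smooth point $P_0$;
\item A coordinate $z$ which identifies a closed disk of smooth points around $P_0$ with $\{|z|\ge R\}\cup\{\infty\}$, with $z(P_0)=\infty$;
\item A rank one torsion free sheaf $\mathcal F$ with $\chi(\mathcal F)=1$, trivialized over this disk.
\end{enumerate}
The associated subspace $W$ is the closure of the boundary values of the holomorphic sections of $\mathcal F$ over $\Gamma\setminus\{|z|>R\}$. We call $\tau_W$ an algebraic-geometric $\tau$--function.
\end{definition}

By \cite[\S6]{SW}, for any value of $\chi(\mathcal F)$ this construction gives a point of $Gr_R$ of index $\chi(\mathcal F)-1$, and $W\cap H_-=H^0(\Gamma,\mathcal F(-P_0))$.

The next Lemma expresses the compactness of the compactified Jacobian in terms of $\tau$--functions. The use of the conductor is classical, see \cite{Rego}.

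\begin{lemma}\label{lem:AGcompact}\textbf{Compactness.}
For every $N\ge3$, a real algebraic-geometric $\tau$--function has compact $\R^N$--orbit.
\end{lemma}

\begin{proof}
Let $\nu:\tilde\Gamma\to\Gamma$ be the normalization, and let $\mathcal L$ be the line bundle $\nu^*\mathcal F/\mathrm{torsion}$. If $\mathcal E$ is the conductor divisor on $\tilde\Gamma$, then
\[
\nu_*\mathcal L(-\mathcal E)\subset\mathcal F\subset\nu_*\mathcal L .
\]
The corresponding subspaces satisfy $W^-\subset W\subset W^+$, and $W^+/W^-$ has finite dimension. Let $\mathcal G$ be the set of all subspaces of index zero between $W^-$ and $W^+$.

Let $-d$ be the index of $W^-$. Fix an isomorphism $z^dH_+\to W^-$ whose projection to $H_+$ differs from the inclusion by an operator of finite rank. We extend it to a frame of $W'\in\mathcal G$ by sending $1,z,\dots,z^{d-1}$ to an orthonormal basis of $W'\ominus W^-$. These frames form a compact set, and (\ref{eq:tau}) depends continuously on them.

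Let $\mathcal L_{\vec t}$ be the line bundle of degree zero on $\tilde\Gamma$ with transition function $g_{\vec t}$ along $|z|=R$. For large $N_0$, the classes of $z,\dots,z^{N_0}$ span $H^1(\tilde\Gamma,\mathcal O)$. Since $\Pic^0(\tilde\Gamma)$ is a compact torus, some compact set $\mathcal B\subset\C^{N_0}$ is mapped onto it by $\vec t\mapsto\mathcal L_{\vec t}$.

Given $\vec s\in\R^N$, choose $\vec b\in\mathcal B$ such that $\mathcal L_{\vec s-\vec b}$ is trivial. Then $g_{\vec s-\vec b}=\varphi\gamma$, where $\varphi$ is holomorphic and zero-free on $\tilde\Gamma\setminus\{|z|>R\}$, and $\gamma$ is holomorphic and zero-free on the disk around $P_0$. Multiplication by $\varphi$ preserves $W^-$ and $W^+$, so $W'=\varphi^{-1}W$ belongs to $\mathcal G$. Since $g_{\vec s-\vec b}^{-1}W=\gamma^{-1}W'$, Proposition \ref{prop:SW}(\ref{it:action}) gives
\[
\tau_W(\vec t+\vec s)=e^{\ell(\vec t)}\,\tau_{W'}(\vec t+\vec b)
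\]
with $\ell$ affine. Every sequence of times $\vec s$ has a subsequence along which both $\vec b$ and the frames of $W'$ converge. The limit of the functions $\tau_{W'}(\,\cdot+\vec b)$ is then a translate of a $\tau$--function, and Proposition \ref{prop:SW}(\ref{it:line}) applies to it.
\end{proof}

Let $d_H$ be the Hausdorff distance between closed subsets of $\R^2$. It is infinite if exactly one of the two sets is empty, and zero if both are.

\begin{theorem}\label{theo:AG}\textbf{Regularity at one time implies regularity at all times.}
Let $\tau$ be a real algebraic-geometric $\tau$--function and let $N\ge3$. The map $\vec s\mapsto Z(\vec s)$ is uniformly continuous on $\R^N$ for $d_H$, and there is a constant $C$ such that
\[
d_H\big(Z(\vec s),Z(\vec s\,')\big)\le1+C|\vec s-\vec s\,'|,\qquad \vec s,\vec s\,'\in\R^N .
\]
In particular, either the KP solution is regular at all real times of the hierarchy, or it has a singularity in the real $(x,y)$--plane at every real time.
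\end{theorem}

\begin{proof}
Uniform continuity follows from Lemma \ref{lem:AGcompact} and Theorem \ref{theo:persist}. For the estimate, take the $\delta$ which corresponds to $\varepsilon=1$, and divide the segment from $\vec s$ to $\vec s\,'$ into at most $1+|\vec s-\vec s\,'|/\delta$ parts shorter than $\delta$. The last statement follows because $N$ is arbitrary.
\end{proof}

\section{Multi-line solitons and totally non-negative Grassmannians}\label{sec:TNN}

Let $f_1,\dots,f_k$ be linearly independent real solutions of the heat hierarchy $\partial_{t_j}f=\partial_x^jf$. Assume that they are annihilated by $q(\partial_x)$, for some real monic polynomial $q$. Their Wronskian in $x$, $\tau=\Wr(f_1,\dots,f_k)$, solves the Hirota equation, see \cite{CK}. We call it a \textbf{real Wronskian $\tau$--function}. Since $q$ may have multiple or non-real roots, this class contains rational and oscillating solutions.

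If $q$ has simple real roots $\kappa_1<\dots<\kappa_n$, then $f_i=\sum_jA^i_je^{\theta(\kappa_j,\vec t)}$ for a real $k\times n$ matrix $A$ of rank $k$. In this case $\tau$ is the multi-line soliton
\begin{equation}\label{eq:soliton}
\tau_A(\vec t)=\sum_{|I|=k}\Delta_I(A)\prod_{i<j,\ i,j\in I}(\kappa_j-\kappa_i)\;e^{\sum_{i\in I}\theta(\kappa_i,\vec t)},
\end{equation}
where $\Delta_I(A)$ are the maximal minors. By definition, $[A]\in\GTNN$ if all the non-zero maximal minors have the same sign.

\begin{theorem}\label{theo:TNN}\textbf{Regularity at one time and total non-negativity.}
\begin{enumerate}
\item For any phases $\kappa_1<\dots<\kappa_n$ and any fixed real time, $\tau_A$ has no zeros in the $(x,y)$--plane if and only if $[A]\in\GTNN$.
\item A real Wronskian $\tau$--function which is regular at one time has the form $\pm e^{\ell}$ or $\pm e^{\ell}\tau_A$, where $\ell$ is real and affine and $[A]$ is totally non-negative.
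\end{enumerate}
\end{theorem}

\begin{proof}
Let $\A=\R[z]/(q)$. We have $f_i(\vec t)=\langle\alpha_i,g_{\vec t}\rangle$ with independent $\alpha_i\in\A^*$, so that
\[
\tau(\vec t)=\det\langle\alpha_i,z^{j-1}g_{\vec t}\rangle .
\]
A real translate of $\tau$ is, up to a constant factor, the Wronskian of another $k$--tuple in $\A^*$, which we may take orthonormal. A limit of orthonormal tuples is independent, so its Wronskian does not vanish identically on any $x$--line. Hence $\tau$ has compact $\R^2$--orbit. By Corollary \ref{cor:onetime}, if $\tau$ is regular at one time, then it has no real zeros at all, and so it has constant sign.

(1) Sufficiency is clear from (\ref{eq:soliton}). For necessity we may now use all the times, as in \cite{Mal}. Given $I$, choose by interpolation a real time $\vec s$ and a constant $c$ such that $\theta(\kappa_j,\vec s)=c$ for $j\in I$ and $\theta(\kappa_j,\vec s)=c-1$ for $j\notin I$. As $\lambda\to+\infty$, the function $e^{-\lambda kc}\tau_A(\lambda\vec s)$ tends to a positive multiple of $\Delta_I(A)$. So each non-zero minor has the sign of $\tau_A$.

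(2) Among the Wronskian representations of $\tau$ up to a factor $\pm e^{\ell}$, choose one with $\deg q$ minimal. The empty Wronskian is $1$. By (1), it is enough to show that $q$ has simple real roots. Suppose instead that $q$ has a real irreducible monic factor $\pi$ which is quadratic or repeated.

Let $U=\bigcap_i\ker\alpha_i$ and $J=(q/\pi)\A$. If $J\subset U$, then $q$ can be replaced by $q/\pi$. If $U\subset\pi\A$, we may assume that $f_1,\dots,f_d$, with $d=\deg\pi$, span the solutions annihilated by $\pi(\partial_x)$. Then
\[
\tau=\pm e^{\ell}\,\Wr\big(\pi(\partial_x)f_{d+1},\dots,\pi(\partial_x)f_k\big),
\]
and again $q$ can be replaced by $q/\pi$. By minimality, $J\not\subset U$ and $U\not\subset\pi\A$.

The space $U'=U+J$ has codimension $k'<k$. Take an interval of the $x$--axis on which the Wronskian associated to $U'$ does not vanish. On it there is a unique monic polynomial $P_x$ of degree $k'$ such that $v(x)=P_x(z)e^{xz}$ lies in $U'$. The $j$--th derivative of $v$ is $e^{xz}$ times a monic polynomial of degree $k'+j$. So the derivatives of $v$ span $U'$, and no non-zero linear map on $U'$ vanishes identically on the analytic curve $v$.

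Fix a projection $U'\to U$ with kernel contained in $J$, and write $v=f+h$ with $f\in U$, $h\in J$. Since $U\not\subset\pi\A$, we can choose $x$ such that neither $v$ nor $f$ lies in $\pi\A$. The ideal $J$ is a vector space over the field $\A/\pi\A$, in which $v$ is invertible. Hence $h=vh'$ with $h'\in J$, and
\[
f=P_x\,e^{xz}(1-h').
\]
The element $1-h'$ equals $1$ at the roots of $q/\pi$, and these include all the real roots of $q$. It does not vanish at the roots of $\pi$, because $f$ does not. A unit of $\A$ which is positive at the real roots of $q$ is an exponential. So $e^{xz}(1-h')$ is a constant multiple of $g_{\vec s}$ for some real time $\vec s$. Then $P_xg_{\vec s}\in U$ with $\deg P_x<k$, which means that $\tau(\vec s)=0$. This is a contradiction.
\end{proof}

\section{Finite-gap solutions and $\mathtt M$--curves}\label{sec:M}

Let $\Gamma$ be a smooth curve of genus $g$ with an antiholomorphic involution $\sigma$, such that $\sigma P_0=P_0$ and $z\circ\sigma=\bar z$. Let $\mathcal D$ be a $\sigma$--invariant effective divisor of degree $g$ on $\Gamma\setminus\{P_0\}$. Take $\mathcal F=\mathcal O(\mathcal D)$ and $R$ large. Then $W$ is invariant under $f(z)\mapsto\overline{f(\bar z)}$, so it has a real frame and a real $\tau$--function. The latter is the Riemann theta function of the data, multiplied by the exponential of a polynomial of degree at most two in the times \cite[\S9]{SW}.

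The fixed set of $\sigma$ consists of at most $g+1$ ovals, and $\Gamma$ is an $\mathtt M$--curve if there are $g+1$. The ovals which do not contain $P_0$ are called finite.

\begin{theorem}\label{theo:M}\textbf{Regularity at one time and the Dubrovin--Natanzon conditions.}
The solution associated to $(\Gamma,\sigma,P_0,z,\mathcal D)$ is regular at one real time if and only if $\Gamma$ is an $\mathtt M$--curve and $\mathcal D$ has exactly one point in each finite oval.
\end{theorem}

\begin{proof}
Sufficiency is proven in \cite{DN}. Conversely, by Theorem \ref{theo:AG}, regularity at one time implies that $\tau$ has no real zeros. The rest is a classical parity argument (compare \cite{DN,GH}), which we include for completeness.

For large $N$ the map $\C^N\to H^1(\Gamma,\mathcal O)$ is onto and commutes with conjugation. So, for real $\vec t$, the bundles $\mathcal L_{\vec t}$ fill the identity component $\mathcal J_0$ of the group of $\sigma$--fixed points of $\Pic^0(\Gamma)$. By Proposition \ref{prop:SW}(\ref{it:zero}), no class in $\mathcal D-P_0+\mathcal J_0$ is effective.

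A $\sigma$--invariant divisor of degree zero which has even degree on each oval has its class in $\mathcal J_0$. Indeed, we can move its points on each oval to a single point. It then becomes an integer combination of pairs $Q+\sigma Q$, and we can move each $Q$ to $P_0$.

Let $r$ be the number of ovals on which $\mathcal D-P_0$ has odd degree. Then $r\equiv g-1\pmod2$. Suppose that $r\le g-1$. Take one point on each of these $r$ ovals, and add $(g-1-r)/2$ pairs $Q+\sigma Q$. This gives an effective divisor with class in $\mathcal D-P_0+\mathcal J_0$, which is impossible.

Hence $r=g+1$. So $\Gamma$ is an $\mathtt M$--curve, and $\mathcal D$ has odd degree on each of the $g$ finite ovals. Since $\deg\mathcal D=g$, each of these degrees is one.
\end{proof}

\section{Example: a singularity which is invisible at infinity in $Gr(2,4)$}\label{sec:example}

Take any phases $\kappa_1<\dots<\kappa_4$ and
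\[
A=\begin{pmatrix}1&0&-1&2\\0&1&-2&1\end{pmatrix}.
\]
Here $\Delta_{13}=\Delta_{24}=-2$, and the other minors are positive. Let $T_{ij}$ be the absolute value of the term of (\ref{eq:soliton}) with $I=\{i,j\}$. The terms $T_{13}$ and $T_{24}$ are exponentially smaller than the largest term in every direction of the plane. So, at each time, $\tau_A>0$ outside a compact set, and the asymptotic line solitons are all regular.

The zero predicted by Theorem \ref{theo:TNN} can be found by hand. Both the minors $\Delta_{ij}$ and the differences $\kappa_j-\kappa_i$ satisfy the Pl\"ucker relation. The Cauchy--Schwarz inequality then gives
\[
\sqrt{T_{13}T_{24}}\ge\sqrt{T_{12}T_{34}}+\sqrt{T_{14}T_{23}} .
\]
Since $\kappa_1+\kappa_3\ne\kappa_2+\kappa_4$, at each time there is a unique point $(x,y)$ where $T_{12}=T_{34}$ and $T_{14}=T_{23}$. At this point
\[
\tau_A=2T_{12}+2T_{14}-T_{13}-T_{24}\le0 .
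\]
Thus the singular set is compact and non-empty at all times.

The variable $y$ is needed in our theorems. For the phases $(-1,0,1)$ and $A=(1,-1,1)$, we have $\tau_A(x,0,0)=2\cosh x-1>0$, although $[A]$ is not totally non-negative.

\part{Solutions of infinite genus}

\section{Regularity for a short time implies global regularity}\label{sec:infinite}

Let $W\in Gr_R$ be arbitrary, and let $\tau=\tau_W$ be real. For $|z|>R$, the wave function and the adjoint wave function are
\[
\psi(\vec t,z)=e^{\theta(z,\vec t)}\frac{\tau(\vec t-[z])}{\tau(\vec t)},\qquad
\psi^*(\vec t,z)=e^{-\theta(z,\vec t)}\frac{\tau(\vec t+[z])}{\tau(\vec t)} .
\]
We put $v=\partial_x\log\psi$ and $v^*=-\partial_x\log\psi^*$. For $\tau=1$ both are equal to $z$.

\begin{theorem}\label{theo:SW}\textbf{Absence of blow-up in the Segal--Wilson class.}
Let $\vec s_0\in\T_R$ be a real time. The following conditions are equivalent:
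\begin{enumerate}
\item $\tau$ is regular at all real times in $\T_R$;
\item $\tau$ is regular at all real times in a neighborhood of $\vec s_0$ in $\T_R$;
\item $\tau$ is regular at $\vec s_0$, and there is $K>R$ such that
\begin{equation}\label{eq:bounded}
|v(\vec s_0+p,z)-z|\le K,\qquad |v^*(\vec s_0+p,z)-z|\le K
\end{equation}
for all $p\in\R^2$ and $|z|\ge K$ at which these functions are defined;
\item $\tau$ is regular at $\vec s_0$, and $\tau(\,\cdot+\vec s_0)$ has compact $\R^2$--orbit on every $\C^N$.
\end{enumerate}
If they hold, then $-2R^2\le u\le6R^2$ at all real times. If they fail, then the times at which $u$ has a real singularity form an open dense subset of the real times.
\end{theorem}

By Proposition \ref{prop:SW}(\ref{it:action}) we may assume that $\vec s_0=0$.

\subsection{Bounds for the wave functions}

\begin{lemma}\label{lem:herglotz}\textbf{The Herglotz property.}
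Let $\vec t$ be real and let $K_0\ge R$. Assume that $\tau$ is positive at $\vec t$ and at the points $\vec t\pm[z]$ with $z$ real and $|z|>K_0$. Assume also that it is positive at the points $\vec t\pm([z_1]+[z_2])$, where $|z_1|,|z_2|>K_0$ and $z_1,z_2$ are both real or are conjugate. Then $-2K_0^2\le u(\vec t)\le6K_0^2$, and
\[
|v(\vec t,z)-z|\le3K_0,\qquad |v^*(\vec t,z)-z|\le3K_0\qquad\text{for }|z|\ge4K_0 .
\]
\end{lemma}

\begin{proof}
Suppose that $\tau(\vec t-[z])=0$ for a non-real $z$ with $|z|>K_0$. Then also $\tau(\vec t-[\bar z])=0$, and (\ref{eq:fay}) gives $\tau(\vec t-[z]-[\bar z])=0$, against the assumption. So $v$ is holomorphic for $|z|>K_0$. It is real on the real axis, and $v=z-u/(2z)+O(z^{-2})$.

Identity (\ref{eq:fay}) reads
\[
\frac{v(z_1)-v(z_2)}{z_1-z_2}=\frac{\tau\,\tau_{12}}{\tau_1\tau_2}.
\]
Hence $\im v(z)>0$ for $\im z>0$, and $v(z_1)>v(z_2)$ for real $z_1>z_2$.

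The map $\zeta=z+K_0^2/z$ sends $|z|>K_0$ onto $\C\setminus[-2K_0,2K_0]$ and preserves the sign of the imaginary part. By the Herglotz theorem,
\[
v=\zeta-\int_{-2K_0}^{2K_0}\frac{d\mu(\kappa)}{\zeta-\kappa},
\]
where $\mu\ge0$ has total mass $|\mu|=K_0^2+u/2$. Comparing the values at $\zeta=r$ and $\zeta=-r$, for $r>2K_0$, we get
\[
2r>\int\frac{2r\,d\mu(\kappa)}{r^2-\kappa^2}\ge\frac{2|\mu|}{r}.
\]
Thus $0\le|\mu|\le4K_0^2$, which is the bound for $u$. For $|z|\ge4K_0$ we have $|\zeta-\kappa|\ge7K_0/4$, and so $|v-z|\le K_0/4+16K_0/7\le3K_0$.

The proof for $v^*$ is the same, with (\ref{eq:fay}) taken at the time $\vec t+[z_1]+[z_2]$.
\end{proof}

\subsection{From the wave functions to compactness}

\begin{lemma}\label{lem:tame}\textbf{Bounded logarithmic derivatives give a compact orbit.}
Condition (3) of Theorem \ref{theo:SW} implies condition (4).
\end{lemma}

\begin{proof}
For $p\in\R^2$ and $|z|\ge K$ we have $\tau(p\pm[z])\neq0$. Otherwise, by Proposition \ref{prop:SW}(\ref{it:line}), $v$ or $v^*$ would have a pole in $x$, against (\ref{eq:bounded}). Hence
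\[
Q_p(z,w)=\frac{\tau(p-[z]+[w])\,\tau(p)}{\tau(p-[z])\,\tau(p+[w])}
\]
is holomorphic for $K\le|z|,|w|\le\infty$. It equals $1$ if $z=\infty$ or $w=\infty$. We first bound it uniformly in $p$.

\emph{Step 1: an integral formula.} Let $\Phi(p)=\psi(p,z)\psi^*(p,w)$. Identity (\ref{eq:fay}), at the time $p+[w]$ and with $z_1=z$, $z_2=w$, says that
\begin{equation}\label{eq:primitive}
\partial_x\Big(\frac{Q_p\,\Phi(p)}{z-w}\Big)=\Phi(p).
\end{equation}
Write $p_r=p-(r,0)$. By (\ref{eq:bounded}),
\begin{equation}\label{eq:decay}
|\Phi(p_r)/\Phi(p)|\le e^{-r(\re(z-w)-2K)},\qquad r\ge0 .
\end{equation}
Fix $w$. In the connected region $|z|\ge K$, $\re(z-w)>2K$, consider the holomorphic function
\[
c_p(z)=\frac{Q_p(z,w)}{z-w}-\int_0^\infty\frac{\Phi(p_r)}{\Phi(p)}\,dr .
\]
For each $p$ it is bounded in the half-plane $\re z\ge z_0:=|w|+3K$. By (\ref{eq:primitive}), $c_p\Phi(p)$ does not depend on $x$, so that $c_p=c_{p_r}\Phi(p_r)/\Phi(p)$. Together with (\ref{eq:decay}), this shows that $e^{rz}c_p(z)$ is bounded in the half-plane for every $r>0$. The Phragm\'en--Lindel\"of principle gives
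\[
|c_p(z)|\le e^{-r(\re z-z_0)}\sup_{\re z'=z_0}|c_p(z')| .
\]
Letting $r\to\infty$, we obtain $c_p\equiv0$.

For $\re(z-w)<-2K$ the same argument applies, with the integration towards $x=+\infty$. Therefore
\begin{equation}\label{eq:Qbound}
|Q_p(z,w)|\le\frac{|z-w|}{|\re(z-w)|-2K}\qquad\text{if }|\re(z-w)|>2K .
\end{equation}

\emph{Step 2: a bound in a bidisk.} If $w$ is real, $|w|\ge5K$ and $|z|=K$, then (\ref{eq:Qbound}) gives $|Q_p|\le3$. By the maximum principle this holds for all $|z|\ge K$. The same is true with $z$ and $w$ exchanged.

We now use the simplest case of the cross theorem \cite{Sic}. Put $5K/z=\tanh\alpha$ and $5K/w=\tanh\beta$, with $|\im\alpha|,|\im\beta|<\pi/4$. For each $p$, the function $Q_p$ is bounded and holomorphic in this tube. By the three lines theorem, the supremum of $\log|Q_p|$ over $\re\alpha$ and $\re\beta$ is a convex function of $(\im\alpha,\im\beta)$. It is at most $\log3$ on the two axes, and hence also for $|\im\alpha|+|\im\beta|<\pi/4$. In particular, $|Q_p|\le3$ for $|z|,|w|\ge20K$. The Schwarz lemma in $1/z$ and in $1/w$ then gives
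\begin{equation}\label{eq:Qnear}
|Q_p(z,w)-1|\le\tfrac14\qquad\text{for }|z|,|w|\ge\rho:=80K .
\end{equation}

\emph{Step 3: normalization.} By Proposition \ref{prop:SW}(\ref{it:graph}), we may regard the graph $g_p^{-1}W$ as a point of $Gr_{4\rho}$. Letting $w\to\infty$ in (\ref{eq:graph}), we see that it contains the function $\gamma_p(z)=\tau(p-[z])/\tau(p)$, which has no zeros for $|z|\ge K$.

Let $W_p=\gamma_p^{-1}g_p^{-1}W$. Its $\tau$--function, normalized at the origin, is $\tau_p=e^{\ell_p}\tau(\,\cdot+p)/\tau(p)$ with $\ell_p$ linear. Since $1\in W_p$, we have $\tau_p(-[z])=1$, that is $e^{\ell_p([z])}=\gamma_p(z)$. Hence
\[
\tau_p(-[z]+[w])=\frac{Q_p(z,w)}{Q_p(w,w)} .
\]
By (\ref{eq:graph}), the matrix $A^{(p)}_{ij}$ of $W_p$ has the generating function
\[
\frac{1}{w-z}\Big(\frac{Q_p(z,w)}{Q_p(w,w)}-1\Big).
\]
By (\ref{eq:Qnear}), this function is holomorphic for $|z|,|w|\ge\rho$, and its modulus is at most $1/\rho$ on $|z|=\rho$, $|w|=2\rho$. The Cauchy estimates give $|A^{(p)}_{ij}|\le(2\rho)^{i+j+1}$.

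In the orthonormal monomial bases on the circle of radius $4\rho$, the entries of these matrices are therefore at most $2^{-(i+j+1)}$. So the operators $A^{(p)}$, $p\in\R^2$, lie in a compact set for the Hilbert--Schmidt norm. By the continuity of (\ref{eq:tau}), every sequence of functions $\tau_p$ has a subsequence which converges, locally uniformly on each $\C^N$, to the $\tau$--function of a point of $Gr_{4\rho}$. Proposition \ref{prop:SW}(\ref{it:line}) applies to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{theo:SW}}

Clearly (1) implies (2).

Assume (2). After a change of sign, $\tau(p+\vec s)>0$ for all $p\in\R^2$ and all real $\vec s$ in a ball around $0$. Since $\|[z]\|\to0$ as $z\to\infty$, Lemma \ref{lem:herglotz} applies at every $p\in\R^2$ with one and the same $K_0$. This gives (3) with $K=4K_0$.

Lemma \ref{lem:tame} shows that (3) implies (4).

Assume (4). By Corollary \ref{cor:onetime}, $\tau$ is regular at all real times with finitely many non-zero components. These are dense among the real times, so Corollary \ref{cor:closed} gives (1).

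If (1) holds, Lemma \ref{lem:herglotz} applies at every real time with $K_0=R$, and it gives the bound for $u$. If (1) fails, then (2) fails for every $\vec s_0$. The set of regular times then has empty interior, and it is closed by Corollary \ref{cor:closed}. \qed

\end{document}
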